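\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Cuspidal quintics and the square root of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using computer algebra, Rito proved that a certain $\mathbb Z_5$-invariant quintic surface has exactly $15$ singular points, that they are cusps lying at nodes of a $16$-nodal quartic, and that the surface is not the Van der Geer--Zagier quintic. We give a short proof by hand. The equations of the quartic and of both quintics are restrictions to hyperplanes of Taylor coefficients of $\sqrt{(1-u_0t)\cdots(1-u_4t)}$. The same series gives a rational function which shows that the cusps are $3$-divisible.
\end{abstract}

\section{Introduction}

A quintic surface $V\subset\mathbb P^3$ with $15$ cusps and a free action of $\mathbb Z_5$ appears in the work of Van der Geer and Zagier \cite{GeZa}. Barth \cite{Ba} proved that its cusps are $3$-divisible, and Tan \cite{Ta} used the resulting triple cover to obtain a surface of general type with $p_g=0$ and $K^2=3$.

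Rito \cite{Ri} found a second quintic $S$ with these properties. Its cusps are $15$ of the $16$ nodes of a quartic $Q$. His proof relies on Magma to find the singular points of $S$ and $Q$, to determine their type, and to find all quartics singular at the cusps of $V$, which is how $S$ is distinguished from $V$. The $3$-divisibility comes from a machine computation of a $9\times9$ intersection matrix. The recent quintics with $18$ cusps of Borisov and Rito \cite{BoRi} are also verified by computer.

In this note we prove Rito's theorem, for his exact equations, and the $3$-divisibility of the cusps, without a computer. We know of no earlier proof of this kind.

The starting point is the expansion
$$\sqrt{(1-u_0t)\cdots(1-u_4t)}=1+c_1t+c_2t^2+\cdots.$$
It turns out that $Q$ and $S$ are the sections of $\{c_4=0\}$ and $\{c_5=0\}$ by the hyperplane $\sum e^iu_i=0$, where $e$ is a primitive fifth root of unity, and that $V$ is the section of $\{c_5=0\}$ by $\sum u_i=0$. The cusps are the points where the sextic $T\prod(T-u_i)$ is a square. Differentiating and squaring the series determines all singular points in a few lines. Finally, the tangent cone at a cusp is a pair of planes meeting in a line. These $15$ lines are concurrent for $S$ and are not concurrent for $V$.

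Several ingredients come from earlier work. The threefold $\{c_5=0\}$ was found by computer in \cite[\S5]{Ri}, as a combination of monomial symmetric polynomials, although it is not used there to study $S$. The reduction from isomorphism to projective equivalence is as in \cite[\S3]{Ri}. The idea of obtaining $3$-divisibility from curves through the cusps is due to Barth, and the two orbits of five conics that we use are taken from \cite[\S4]{Ri}. Comparing a polynomial with the square of its truncated square root is a classical device, used for instance by Mestre \cite{Me}. No result of these papers is needed for the proofs of Theorem \ref{main} and Proposition \ref{div}.

Section \ref{s2} collects the properties of $c_4$ and $c_5$, and Section \ref{s3} applies them to $V$. The theorem is proved in Section \ref{s4} and the $3$-divisibility in Section \ref{s5}.

\bigskip
\noindent{\bf Notation}

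The ground field is $\mathbb C$. The indices of the coordinates $u_0,\ldots,u_4$ of $\mathbb P^4$ are read modulo $5$, and $\partial_i:=\partial/\partial u_i$. We write $\equiv$ for linear equivalence.

A double point of a surface in $\mathbb P^3$ is a {\em node} (type $\mathsf A_1$) if the quadratic part of its local equation has rank $3$. It is a {\em cusp} (type $\mathsf A_2$) if the quadratic part has rank $2$ and the cubic part is non-zero on its kernel (cf. \cite{BrWa}). The {\em edge} of a cusp is the line common to the two planes of its tangent cone.

\section{The quintic threefold}\label{s2}

Define symmetric forms $c_n$ of degree $n$ in $u_0,\ldots,u_4$ by
$$R(t):=\prod_{i=0}^4(1-u_it)^{1/2}=\sum_{n\geq0}c_nt^n,\qquad c_0=1,$$
and put
$$I:=\{c_4=0\},\qquad X:=\{c_5=0\},\qquad P(T):=T^3+c_1T^2+c_2T+c_3.$$
Adding the same number $h$ to all the $u_i$ replaces $R(t)$ by
\begin{equation}\label{shift}
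(1-ht)^{5/2}\,R\Big(\frac t{1-ht}\Big)=\sum_{n\geq0}c_nt^n(1-ht)^{5/2-n}.
\end{equation}

\begin{proposition}\label{ident}
The following identities hold.
\begin{itemize}
\item[\rm(a)] $-2\partial_ic_4=P(u_i)$ and $-2\partial_ic_5=u_iP(u_i)+c_4$.
\item[\rm(b)] $\sum_i\partial_ic_5=\frac32c_4$.
\item[\rm(c)] $T\prod_i(T-u_i)=P(T)^2-c_3^2+2c_5T$ whenever $c_4=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), compare coefficients in $-2\partial_iR=tR/(1-u_it)$. For (b), differentiate (\ref{shift}) at $h=0$ and take the coefficient of $t^5$. If $c_4=0$, then
$$\prod_i(1-u_it)=(1+c_1t+c_2t^2+c_3t^3)^2-c_3^2t^6+2c_5t^5,$$
because both sides have degree at most $5$ and agree with $R^2$ modulo $t^6$. Setting $t=1/T$ gives (c).
\end{proof}

By (c), at a point where $c_3=c_4=c_5=0$ the six numbers $0,u_0,\ldots,u_4$ are equal in pairs. Such a point therefore lies on one of the $15$ lines
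\begin{equation}\label{lines}
u_i=u_j=a,\quad u_k=u_l=b,\quad u_m=0,\qquad (a:b)\in\mathbb P^1,
\end{equation}
where $\{i,j,k,l,m\}=\mathbb Z_5$.

\begin{proposition}\label{local}
Suppose that a hyperplane $H$ meets the line {\rm(\ref{lines})} in a single point $p$, and that $ab(a-b)\neq0$ at $p$. Then $p$ is a node of $I\cap H$ and a cusp of $X\cap H$. The edge of this cusp is $H\cap\{u_i=u_j,\ u_k=u_l\}$.
\end{proposition}

\begin{proof}
Take coordinates $a,b,\xi,\eta,\tau$ on $\mathbb P^4$ such that
\begin{equation}\label{coord}
(u_i,u_j,u_k,u_l,u_m)=(a+\xi,\ a-\xi,\ b+\eta,\ b-\eta,\ \tau).
\end{equation}
Then $R^2=(1-\tau t)\big((1-at)^2-\xi^2t^2\big)\big((1-bt)^2-\eta^2t^2\big)$. Modulo the ideal $(\tau^4,\tau\xi^2,\tau\eta^2,\xi^4,\xi^2\eta^2,\eta^4)$ we get
\begin{align*}
R={}&(1-at)(1-bt)\Big(1-\frac{\tau t}2-\frac{\tau^2t^2}8-\frac{\tau^3t^3}{16}\Big)\\
&-\frac{t^2}2\Big(\xi^2\,\frac{1-bt}{1-at}+\eta^2\,\frac{1-at}{1-bt}\Big),
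\end{align*}
and so, modulo the same ideal,
\begin{align*}
-16c_4&=8(a-b)(a\xi^2-b\eta^2)+2ab\tau^2-(a+b)\tau^3,\\
-16c_5&=8(a-b)(a^2\xi^2-b^2\eta^2)+ab\tau^3.
\end{align*}
In the chart $a=1$ of $H$, the functions $\xi,\eta,\tau$ are affine coordinates centred at $p$. The first expression shows a node. The second shows a cusp with tangent planes $a(p)\xi\pm b(p)\eta=0$, hence with edge $\xi=\eta=0$.
\end{proof}

Both threefolds are known, although we will not need this. The quartic $I$ is the Igusa quartic. Multiplying out the five binomial series gives, in terms of monomial symmetric polynomials,
$$-256c_5=7m_5-5m_{41}-2m_{32}+4m_{311}+2m_{221}-4m_{2111}+8m_{11111},$$
which is the equation in \cite[Proposition 3]{Ri}.

\section{Van der Geer--Zagier's quintic}\label{s3}

Let $s_n:=\sum_iu_i^n$. Since $R=\exp\big(-\sum_{n\geq1}s_nt^n/(2n)\big)$, on the hyperplane $s_1=0$ we have $c_1=0$ and
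\begin{equation}\label{newton}
c_2=-\frac{s_2}4,\quad c_3=-\frac{s_3}6,\quad c_4=\frac{s_2^2-4s_4}{32},\quad c_5=\frac{5s_2s_3-12s_5}{120}.
\end{equation}
The Van der Geer--Zagier quintic is $V:=\{s_1=12s_5-5s_2s_3=0\}$, so $V=X\cap\{s_1=0\}$. This hyperplane meets each line (\ref{lines}) at the point $(a:b)=(1:-1)$. By Proposition \ref{local}, these $15$ points are cusps of $V$.

{\em The edges of these $15$ cusps have no common point.} Indeed, all five coordinates of such a point would be equal, which is incompatible with $s_1=0$.

\section{The $\mathbb Z_5$-invariant surface}\label{s4}

\begin{theorem}[{Rito \cite[Theorem 1]{Ri}}]\label{main}
Let $e$ be a primitive fifth root of unity and $q:=e^2+e^3$. Consider in $\mathbb P^3$ the quintic $S$ given by
\begin{multline*}
3x^5-4y^5+(60q+120)xy^3z-(90q+150)x^2yz^2-(220q+356)z^5\\
+(30q+30)x^2y^2w+(20q+30)x^3zw+(390q+630)yz^3w\\
-(210q+350)y^2zw^2+(120q+195)xz^2w^2\\
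-(120q+180)xyw^3+(20q+32)w^5=0,
\end{multline*}
which is invariant under $\sigma:(x:y:z:w)\mapsto(x:ey:e^2z:e^3w)$, and the quartic $Q$ given by
\begin{multline*}
x^4+(4q+8)y^3z-(12q+20)xyz^2+(4q+4)xy^2w\\
+(4q+6)x^2zw+(8q+13)z^2w^2-(8q+12)yw^3=0.
\end{multline*}
The singular set of $S$ consists of $15$ cusps. The singular set of $Q$ consists of $16$ nodes, namely these $15$ points and $(0:0:1:0)$. The surfaces $S$ and $V$ are not isomorphic.
\end{theorem}

\begin{proof}
{\em Step 1: $S$ and $Q$ are hyperplane sections of $X$ and $I$.}
The number $\varphi:=q+1$ satisfies $\varphi^2=\varphi+1$. Hence $\varphi^n=f_nq+f_{n+1}$, where $f_1=f_2=1$, $f_3=2,\ldots$ are the Fibonacci numbers. With $Z:=\varphi^2z$ and $W:=-\varphi w$, the equation of $S$ becomes $F=0$, where
\begin{align*}
F={}&3x^5-10x^3ZW-30x^2(y^2W+yZ^2)+15x(4y^3Z+4yW^3+Z^2W^2)\\
&-4(y^5+Z^5+W^5)-30yZ^3W-70y^2ZW^2,
\end{align*}
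and the equation of $Q$ becomes
\begin{equation}\label{Q}
\tfrac1{15}\partial_xF=x^4-2x^2ZW-4x(y^2W+yZ^2)+4y^3Z+4yW^3+Z^2W^2=0.
\end{equation}
We identify $\mathbb P^3$ with the hyperplane $H:=\{\sum e^iu_i=0\}$ by
$$u_i=v_i-2x,\qquad v_i:=e^iy+e^{2i}Z+e^{3i}W.$$
Give $y,Z,W$ the weights $1,2,3$. The power sum $p_n:=\sum v_i^n$ is $5$ times the sum of those terms of $(y+Z+W)^n$ whose weight is divisible by $5$:
\begin{gather*}
p_1=0,\qquad p_2=10ZW,\qquad p_3=15(y^2W+yZ^2),\\
p_4=20(y^3Z+yW^3)+30Z^2W^2,\\
p_5=5(y^5+Z^5+W^5)+100yZ^3W+150y^2ZW^2.
\end{gather*}
Applying (\ref{shift}), with $h=-2x$, and (\ref{newton}) to the $v_i$, we obtain
\begin{align*}
8c_5(u)&=3x^5+4c_2(v)x^3+12c_3(v)x^2-24c_4(v)x+8c_5(v)\\
&=3x^5-p_2x^3-2p_3x^2+\big(3p_4-\tfrac34p_2^2\big)x+\tfrac13p_2p_3-\tfrac45p_5=F.
\end{align*}
Then $\partial_xF=-24c_4(u)$ by Proposition \ref{ident}(b). So $S=X\cap H$ and $Q=I\cap H$.

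\medskip
\noindent{\em Step 2: the cusps and the nodes.}
On the line (\ref{lines}), the equation of $H$ is
$$(e^i+e^j)a+(e^k+e^l)b=0.$$
The two coefficients and their sum $-e^m$ are non-zero, so this defines a single point, and $ab(a-b)\neq0$ there. We get $15$ distinct points, which by Proposition \ref{local} are cusps of $S$ and nodes of $Q$. By (\ref{Q}), the point $(0:0:1:0)\notin S$ is a further node of $Q$, with tangent cone $W^2=4xy$.

\medskip
\noindent{\em Step 3: there are no other singular points.}
Recall that a point with $c_3=c_4=c_5=0$ lies on a line (\ref{lines}). If it is in $H$, it is one of the above $15$ points. We now use parts (a), (b), (c) of Proposition \ref{ident}.

Let $u$ be a singular point of $S$. Then $c_5=0$ and the gradient of $c_5$ is a multiple of $(e^i)_i$. Since $\sum e^i=0$, part (b) gives $c_4=0$. By (a), and by (c) with $T=u_i$, there are $\lambda\in\mathbb C$ and signs $\varepsilon_i=\pm1$ such that
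$$u_iP(u_i)=\lambda e^i,\qquad P(u_i)=\varepsilon_ic_3.$$
Suppose that $c_3\neq0$. Then $u_i=\varepsilon_ie^i\lambda/c_3$, so $\lambda\neq0$ and the equation of $H$ reads $\sum\varepsilon_ie^{2i}=0$. The minimal polynomial of $e^2$ is $1+T+\cdots+T^4$, hence all the $\varepsilon_i$ are equal. Thus the cubic $P$ takes the same value at five distinct numbers $u_i$, which is impossible. Therefore $c_3=c_4=c_5=0$.

Let $u$ be a singular point of $Q$. Then $c_4=0$, and (a) gives $P(u_i)=\lambda e^i$ for some $\lambda$. By (c),
$$2c_5u_i=c_3^2-\lambda^2e^{2i}\qquad\text{for all }i.$$
If $c_5=0$, summing over $i$ gives $c_3=0$, as required. If $c_5\neq0$, then $u$ is a combination of the vectors $(1)_i$ and $(e^{2i})_i$, that is, $y=W=0$. Now (\ref{Q}) gives $x=0$, and the point is $(0:0:1:0)$.

\medskip
\noindent{\em Step 4: $S$ is not isomorphic to $V$.}
A quintic surface is embedded by the complete linear system of its dualizing sheaf. So an isomorphism $V\to S$ would be a projective transformation, and would take edges of cusps to edges of cusps. By Proposition \ref{local}, all edges of $S$ pass through the point $u_0=\cdots=u_4$ of $H$. The edges of $V$ have no common point, by Section \ref{s3}.
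\end{proof}

\section{$3$-divisibility of the cusps}\label{s5}

The automorphism $\sigma$ acts on $H$ by $u_i\mapsto u_{i+1}$. Its fixed points are the four coordinate points of $\mathbb P^3$, which are not on $S$. So it acts freely on the minimal resolution $\widetilde S$ of $S$. The quotient $G:=\widetilde S/\langle\sigma\rangle$ is the resolution of the three cusps of $S/\langle\sigma\rangle$.

\begin{proposition}[{Rito \cite[Proposition 2]{Ri}}]\label{div}
On each of the surfaces $\widetilde S$ and $G$, the two exceptional curves over each cusp $p$ can be named $A_p,A_p'$ in such a way that $\sum_p(2A_p+A_p')\equiv3L$ for some divisor $L$.
\end{proposition}

\begin{proof}
{\em Step 1: an identity.}
For $i\neq j$ put
$$n_i:=u_i+c_1,\qquad \ell_{ij}:=-c_1-u_i-u_j,\qquad g_{ij}:=n_in_j-c_2.$$
Write $R^2=\alpha\beta$, where $\alpha:=(1-u_it)(1-u_jt)$ and $\beta$ is cubic in $t$. Division of power series gives
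$$\gamma:=\sqrt{\alpha/\beta}=\alpha/R=1+\ell_{ij}t+g_{ij}t^2+\cdots.$$
Let $\Lambda:=1+\ell_{ij}t$. Modulo $(g_{ij},t^6)$ we have
$$0=\beta(\gamma-\Lambda)^2=\alpha-2\Lambda R+\beta\Lambda^2,$$
that is, $2R=\alpha/\Lambda+\beta\Lambda$. Since $\beta\Lambda$ has degree $4$, the coefficients of $t^5$ give
\begin{equation}\label{contact}
2c_5=-\ell_{ij}^3(\ell_{ij}+u_i)(\ell_{ij}+u_j)=-\ell_{ij}^3n_in_j\pmod{g_{ij}}.
\end{equation}

\medskip
\noindent{\em Step 2: a rational function.}
The surface $S$ has isolated singularities, so it is normal and irreducible. By (\ref{contact}), the quadratic form $g_{ij}$ is therefore non-zero on $H$, and it cuts on $S$ the divisor $3D_{ij}+C_i+C_j$, where
$$D_{ij}:=H\cap\{\ell_{ij}=g_{ij}=0\},\qquad C_i:=H\cap\{n_i=c_2=0\}$$
are conics. The $C_i$ cancel in the divisor of the $\sigma$-invariant function
$$f:=\prod_{i\in\mathbb Z_5}\frac{g_{i,i+1}}{g_{i,i+2}}.$$
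Hence the divisor of $f$ on $S$ is $3E$, with $E=\sum_{i<j}\chi_{ij}D_{ij}$, where $\chi_{ij}=1$ if $i-j=\pm1$ and $\chi_{ij}=-1$ if $i-j=\pm2$ in $\mathbb Z_5$.

\medskip
\noindent{\em Step 3: its orders along the exceptional curves.}
Let $p$ be the cusp on the line (\ref{lines}). At $p$ we have $\ell_{rs}=a+b-u_r-u_s$, so only $D_{ik},D_{jl},D_{il},D_{jk}$ can contain $p$. Expanding $\log\gamma$, we see that $D_{ik}$ is defined by $u_i^n+u_k^n=u_j^n+u_l^n+u_m^n$ for $n=1,2$. In the coordinates (\ref{coord}) these equations are
$$\tau=2(\xi+\eta),\qquad \tau^2=4(a\xi+b\eta).$$
The other three conics are obtained by changing the signs of $\xi$ and $\eta$. So all four are smooth at $p$, and none is tangent to the edge. The conics $D_{ik},D_{jl}$ are tangent to one plane of the tangent cone, and $D_{il},D_{jk}$ to the other.

Blowing up $p$ resolves the cusp, and the two planes give the two exceptional curves $A,A'$, with $A^2=A'^2=-2$ and $AA'=1$. Thus the strict transform $\widetilde E$ of $E$ satisfies
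$$d:=\widetilde EA=\chi_{ik}+\chi_{jl},\qquad d':=\widetilde EA'=\chi_{il}+\chi_{jk}.$$
Using $\sigma$ we may assume that $m=0$. Then $d$ and $d'$ are two different entries of the list
$$\chi_{12}+\chi_{34}=2,\qquad\chi_{13}+\chi_{24}=-2,\qquad\chi_{14}+\chi_{23}=0,$$
so they are distinct modulo $3$. The divisor of $f$ on $\widetilde S$ has intersection number zero with $A$ and $A'$. It follows that the orders of $f$ along these curves are $2d+d'$ and $d+2d'$. Modulo $3$ they are $2$ and $1$, in some order.

All non-exceptional curves have multiplicity divisible by $3$ in the divisor of $f$, which proves the statement for $\widetilde S$. Since $f$ is $\sigma$-invariant and $\widetilde S\to G$ is \'etale, $f$ descends to $G$ with the same orders. This proves the statement for $G$.
\end{proof}

The surface $V$ has no singular points besides its $15$ cusps \cite{GeZa}. So the same function $f$, restricted to $V$, gives Barth's result \cite{Ba} as well.

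\end{document}
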